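\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\Bisim}{\textsc{Bisim}}
\newcommand{\TW}{\mathrm{TW}}
\renewcommand{\L}{\mathsf{L}}
\renewcommand{\P}{\mathsf{P}}
\newcommand{\NL}{\mathsf{NL}}
\newcommand{\NC}{\mathsf{NC}}
\newcommand{\AC}{\mathsf{AC}}
\newcommand{\TC}{\mathsf{TC}}
\newcommand{\LogCFL}{\mathsf{LogCFL}}
\newcommand{\LogDCFL}{\mathsf{LogDCFL}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\eq}{eq}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

\title{The Complexity of Bisimulation on Systems of Bounded Tree-Width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bisimilarity on finite graphs of bounded tree-width is shown to be in $\AC^1$, and hence in $\NC$. This answers the main open question of Ganardi, G\"oller, and Lohrey, who gave a logspace algorithm for trees. Their logspace bound does not extend unless $\L=\LogDCFL$: the problem is $\LogDCFL$-hard for tree-width $8$, and it is $\LogDCFL$-complete for dags of bounded tree-width and bounded out-degree. A second question of the same authors is settled as well: bisimilarity between a tree and an arbitrary graph is $\AC^1$-complete.
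\end{abstract}

\maketitle

\section{Introduction}

Space-efficient algorithms for trees can often be lifted to graphs of bounded tree-width. For properties expressible in monadic second-order logic (MSO) this is guaranteed by the logspace version of Courcelle's theorem \cite{EJT10}. Isomorphism is not such a property, but Lindell's logspace algorithm for trees \cite{Lin92} was eventually lifted too \cite{ES16}.

For bisimilarity, which is $\P$-complete on finite graphs \cite{BGS92}, only the first of these two steps has been taken. Ganardi, G\"oller, and Lohrey proved:

\begin{thm}[\cite{GGL18}]\label{thm-ggl}
Bisimilarity of two trees is $\L$-complete in pointer representation and $\NC^1$-complete in term representation. Bisimilarity of a tree and an arbitrary graph is $\NL$-hard and lies in $\AC^1$.
\end{thm}

They also showed that \emph{simulation} is $\P$-complete for bounded path-width. As their main open problem they asked whether bisimilarity for bounded tree-width is in $\NC$ or $\P$-complete. We know of no earlier upper bound below $\P$, even for bounded path-width. They also asked for the exact complexity of comparing a tree with a dag, and suggested that this problem might lie in $\LogCFL$.

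We answer both questions. Our results are the following; Table~\ref{table} compares them with the earlier bounds.
\begin{enumerate}
\item For every $k$, bisimilarity on graphs of tree-width at most $k$ is in $\AC^1$. Cycles, unbounded degrees and arbitrary label sets are allowed.
\item If the out-degree is bounded too, the problem is in $\LogCFL$. If moreover the graphs are acyclic, it is in $\LogDCFL$.
\item The problem is $\LogDCFL$-hard for dags of tree-width at most $8$ and out-degree at most $2$.
\item Bisimilarity between a tree and a dag (or an arbitrary graph) is $\AC^1$-complete. Hence it is not in $\LogCFL$ unless $\LogCFL=\AC^1$.
\end{enumerate}
On graphs of bounded tree-width, bisimilarity is therefore easier than simulation unless $\NC=\P$, and harder than isomorphism unless $\L=\LogDCFL$. The bounds in (1) and (3) do not match. We show, however, that even $\NL$-hardness would put directed reachability in polynomial time and space $O(n^\varepsilon)$ for every $\varepsilon>0$.

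\begin{table}[ht]
\centering
\begin{tabular}{l|l|l}
input graphs & \cite{GGL18} & this paper\\ \hline
a tree and a graph & $\NL$-hard, in $\AC^1$ & $\AC^1$-complete\\
bounded path-width & $\L$-hard, in $\P$ & in $\AC^1$\\
bounded tree-width & $\L$-hard, in $\P$ & $\LogDCFL$-hard, in $\AC^1$\\
\quad and bounded out-degree & in $\P$ & $\LogDCFL$-hard, in $\LogCFL$\\
\qquad and acyclic & in $\P$ & $\LogDCFL$-complete
\end{tabular}
\medskip
\caption{The bisimulation problem on restricted graph classes.}\label{table}
\end{table}

The obstacle to divide and conquer is that bisimilarity relates nodes in distant parts of a tree decomposition. We therefore work with unions of two parts. Only a bounded number of nodes in such a union have successors outside it. Our key lemma says that bisimilarity on the union is determined once we name one suitable bisimilar node for each of them. This takes $O(\log n)$ bits, so all possibilities can be tried in parallel. The lower bound rests on a converse: three nodes can carry an $O(\log n)$-bit value across a separator, and one can compute arbitrary functions of such values.

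The idea of replacing boundary states by equivalent inner states, so that boundedly many equations suffice, is familiar from the decidability proofs for pushdown systems by S\'enizergues \cite{Sen05} and Jan\v{c}ar \cite{Jan14}. Here it is applied to all pairs of parts of a balanced decomposition. Partition refinement, the usual method for finite systems, needs linearly many parallel rounds in the worst case \cite{GMV22}. The proof of (3) uses the AND- and OR-gadgets of \cite{JKMT03,GGL18} as building blocks. The proof of (4) takes the ladder construction behind the $\P$-hardness proof of \cite{BGS92} and stops it at logarithmic depth. Mundhenk and Wei\ss{} \cite{MW10} use a similar device for intuitionistic model checking.

\section{Preliminaries}

\subsection{Graphs}
A \emph{graph} $G=(V,E)$ is finite, directed and edge-labelled, i.e., $E\subseteq V\times\Sigma\times V$ for a label set $\Sigma$. It is given by lists of its nodes and edges. We write $u\xrightarrow{a}v$ for $(u,a,v)\in E$ and call $v$ a \emph{successor} of $u$. The \emph{out-degree} of $G$ is the largest number of successors of a node. A \emph{dag} is an acyclic graph, and trees are directed away from the root. The input length is always denoted by $n$, and $[m]=\{1,\dots,m\}$.

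\subsection{Computational complexity}
We use the classes
\[
\L\subseteq\LogDCFL\subseteq\LogCFL\subseteq\AC^1\subseteq\TC^1\subseteq\NC\subseteq\P
\]
as well as $\NL\subseteq\LogCFL$; see \cite{Vol99}. Reductions are logspace many-one reductions, and all these classes are closed under them. The class $\AC^1$ is defined by logspace-uniform Boolean circuits of polynomial size, depth $O(\log n)$ and unbounded fan-in. For $\TC^1$, majority gates are allowed as well. A language is in $\AC^1$ (resp., $\TC^1$) if and only if it reduces to the evaluation of variable-free circuits of this kind. For $\AC^1$ these circuits may be assumed to be monotone.

The class $\LogCFL$ (resp., $\LogDCFL$) consists of the languages that reduce to a context-free (resp., deterministic context-free) language. A \emph{CROW-PRAM} is a synchronous parallel random access machine in which every global memory cell can be read by all processors but written only by its owner. The owner is computable in logspace from the address and the input length.

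\begin{thm}\label{thm-classes}
The following hold.
\begin{enumerate}
\item A language is in $\LogCFL$ if it is accepted by an alternating logspace machine with proof trees of polynomial size \cite{Ruz80}.
\item A language is in $\LogDCFL$ if it is accepted in polynomial time by a deterministic logspace machine with an additional stack \cite{Sud78}.
\item Every language in $\LogDCFL$ is accepted in $O(\log n)$ steps by a CROW-PRAM with polynomially many processors and polynomially many cells of $O(\log n)$ bits \cite{DR00}; see also \cite{FLR96}.
\end{enumerate}
\end{thm}

\subsection{Tree-width and path-width}
A \emph{tree decomposition} of $G$ is a rooted tree $T$ whose nodes $t$ carry \emph{bags} $\beta(t)\subseteq V$. The two ends of each edge must share a bag, and the bags containing any given node must form a non-empty connected part of $T$. The \emph{width} is the largest bag size minus one. The \emph{tree-width} of $G$ is the least possible width, and \emph{path-width} is obtained by requiring $T$ to be a path. Let $\TW_k$ be the class of graphs of tree-width at most $k$.

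\begin{thm}[\cite{EJT10}]\label{thm-ejt}
Fix $k$ and an MSO-formula $\varphi(x,S)$ over unlabelled graphs. Given $G\in\TW_k$, one can compute in logspace
\begin{enumerate}
\item a tree decomposition of constant width whose tree is binary and has depth $O(\log n)$, and
\item for each node $v$, the largest size of a set $S$ with $G\models\varphi(v,S)$.
\end{enumerate}
\end{thm}

\subsection{Bisimulation}
For $R\subseteq V\times V$ let $F(R)$ be the set of pairs $(u,v)$ such that every edge $u\xrightarrow{a}u'$ is matched by an edge $v\xrightarrow{a}v'$ with $(u',v')\in R$, and every edge $v\xrightarrow{a}v'$ is matched by an edge $u\xrightarrow{a}u'$ with $(u',v')\in R$. A \emph{bisimulation} is a relation $R$ with $R\subseteq F(R)$. \emph{Bisimilarity}, written $\sim$, is the largest bisimulation. We use three standard facts.
\begin{itemize}
\item $F$ is monotone and maps equivalence relations to equivalence relations.
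\item $\sim$ is an equivalence relation and $F({\sim})={\sim}$.
\item The equivalence relations ${\sim_0}=V\times V$ and ${\sim_{h+1}}=F({\sim_h})$ form a descending chain, and ${\sim_h}={\sim}$ for $h\ge|V|$.
\end{itemize}
We write $\eq(R)$ for the least equivalence relation on $V$ that contains $R$. For $Z\subseteq V$ we put ${\sim_Z}={\sim}\cap(Z\times Z)$. Note that this is the restriction of bisimilarity in $G$, not bisimilarity in the induced subgraph.

In the problem $\Bisim(\mathcal C_1,\mathcal C_2)$ we are given graphs $G_1\in\mathcal C_1$, $G_2\in\mathcal C_2$ and one node in each, and ask whether these nodes are bisimilar in the disjoint union. We abbreviate $\Bisim(\mathcal C,\mathcal C)$ by $\Bisim(\mathcal C)$.

\section{Bisimulation on graphs of bounded tree-width}

We begin with the upper bounds.

\begin{thm}\label{thm-main}
For every $k$, $\Bisim(\TW_k)$ is in $\AC^1$.
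\end{thm}

\begin{thm}\label{thm-degree}
Fix $k$ and $\Delta$. The problem $\Bisim(\TW_k)$ is
\begin{enumerate}
\item in $\LogCFL$ for graphs of out-degree at most $\Delta$, and
\item in $\LogDCFL$ for dags of out-degree at most $\Delta$.
\end{enumerate}
\end{thm}

All these graph classes are closed under disjoint union. So we may assume that the input is a single graph $G=(V,E)$ with two distinguished nodes.

\subsection{Hierarchies and regions}
An \emph{exit} of a set $X\subseteq V$ is a node of $X$ with a successor outside $X$. The other nodes of $X$ are its \emph{inner nodes}. Let $\ex(X)$ be the set of exits. Clearly $\ex(X\cup Y)\subseteq\ex(X)\cup\ex(Y)$.

\begin{defi}
A \emph{hierarchy} of width $w$ and depth $d$ is a sequence $\cP_0,\dots,\cP_d$ of families of subsets of $V$ such that
\begin{itemize}
\item $\cP_0$ consists of singletons and $\cP_d=\{V\}$,
\item each set in $\cP_{i+1}$ is presented as the union of two sets from $\cP_i$, its \emph{halves}, which may overlap or coincide, and
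\item each of these sets has at most $w$ exits.
\end{itemize}
\end{defi}

\begin{lem}\label{lem-hier}
For $G\in\TW_k$, a hierarchy of constant width, depth $O(\log n)$ and polynomial size can be computed in logspace.
\end{lem}

\begin{proof}
Take the decomposition from Theorem~\ref{thm-ejt}(1) and add one fixed node to all bags, so that no bag is empty. Let $w$ bound the bag sizes, and let $V_t$ be the union of the bags in the subtree rooted at $t$.

If $t'$ is a child of $t$, then a node of $V_{t'}\setminus\beta(t)$ occurs only in bags of the subtree rooted at $t'$, so its successors lie in $V_{t'}$. Hence any union of $\beta(t)$ with sets $V_{t'}$, for children $t'$ of $t$, has all its exits in $\beta(t)$.

Starting from $V$, we split sets as follows. If $t$ has two children $t_1,t_2$, split $V_t$ into $\beta(t)\cup V_{t_1}$ and $V_{t_2}$. If $t_1$ is the first or only child of $t$, split $\beta(t)\cup V_{t_1}$ into $\beta(t)$ and $V_{t_1}$. Split bags into singletons by repeated halving. Every set obtained has at most $w$ exits, and the splitting tree has depth $O(\log n)$. Trivial splits $X=X\cup X$ bring all leaves to the same depth, and the levels of the tree then form a hierarchy. A set is named by its path in the splitting tree, and its elements can be listed in logspace from this name.
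\end{proof}

Fix such a hierarchy, of width $w$ and depth $d$. Space-bounded algorithms recompute it whenever they need it. A \emph{region of level $i$} is a set $Z=X\cup Y$ with $X,Y\in\cP_i$, named by $i$ and the pair $(X,Y)$. There are polynomially many regions, and each has at most $2w$ exits. Regions of level $0$ have at most two nodes. The region $V$ of level $d$ has no exits.

If $i>0$, then $X$ and $Y$ together have four halves. The unions of two of them are six regions $Z_1,\dots,Z_6$ of level $i-1$, the \emph{subregions} of $Z$. Any two nodes of $Z$ lie in a common subregion, that is,
\begin{equation}\label{eq-cover}
Z\times Z=\bigcup_{j=1}^6 Z_j\times Z_j .
\end{equation}

\subsection{Computing bisimilarity from signatures}
Order each region $Z$ by listing first its inner nodes and then its exits, both in input order.

\begin{defi}
Let $R$ be an equivalence relation on a region $Z$. Its \emph{signature} is the map $\ex(Z)\to Z$ that sends each exit to the first node of its $R$-class. We call $R$ \emph{stable} if every pair of inner nodes in $R$ belongs to $F(R)$.
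\end{defi}

Stability puts no condition on the exits, so a stable relation may well identify non-bisimilar nodes. The next lemma shows that it cannot do so if its signature is correct.

\begin{lem}\label{lem-key}
The relation $\sim_Z$ is stable. It contains every stable equivalence relation on $Z$ that has the same signature as $\sim_Z$.
\end{lem}

\begin{proof}
The first statement holds because all successors of inner nodes lie in $Z$.

Let $R$ be stable and let $\sigma$ be the common signature of $R$ and $\sim_Z$. Extend $\sigma$ to $Z$ by $\sigma(x)=x$ for inner nodes $x$. Then $(x,\sigma(x))\in R$ and $x\sim\sigma(x)$ for all $x\in Z$. Put $Q=\eq(R\cup{\sim})$. The relation $F(Q)$ is an equivalence relation and contains $F({\sim})={\sim}$.

We claim that $F(Q)$ also contains $R$. Let $(x,y)\in R$.
\begin{itemize}
\item If the $R$-class of $x$ and $y$ contains an inner node, then $\sigma(x)$ and $\sigma(y)$ are inner nodes of this class. By stability, $(\sigma(x),\sigma(y))\in F(R)\subseteq F(Q)$.
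\item Otherwise $x$ and $y$ are exits and $\sigma(x)=\sigma(y)$. Again $(\sigma(x),\sigma(y))\in F(Q)$.
\end{itemize}
Since $x\sim\sigma(x)$ and $\sigma(y)\sim y$, transitivity of $F(Q)$ gives $(x,y)\in F(Q)$.

It follows that $Q\subseteq F(Q)$. Thus $Q$ is a bisimulation and $R\subseteq Q\subseteq{\sim}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
For each region $Z$ and each map $\sigma\colon\ex(Z)\to Z$ we define a relation $D(Z,\sigma)\subseteq Z\times Z$, by induction on the level. If $Z$ has level $0$, its \emph{candidates} are the at most two equivalence relations on $Z$. Otherwise its candidates are the relations
\[
D(Z_1,\sigma_1)\cup\dots\cup D(Z_6,\sigma_6),
\]
where $Z_1,\dots,Z_6$ are the subregions of $Z$ and the $\sigma_j\colon\ex(Z_j)\to Z_j$ are arbitrary maps. In both cases, $D(Z,\sigma)$ is the union of those candidates that are stable equivalence relations on $Z$ with signature $\sigma$.

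\medskip\noindent\emph{Claim.} If $\sigma$ is the signature of $\sim_Z$, then $D(Z,\sigma)={\sim_Z}$.
\medskip

The inclusion $D(Z,\sigma)\subseteq{\sim_Z}$ follows from Lemma~\ref{lem-key}. Since $\sim_Z$ is stable, it remains to show that it is a candidate. This is clear at level $0$. At a higher level, let $\sigma_j$ be the signature of $\sim_{Z_j}$. By induction the corresponding candidate is the union of the relations $\sim_{Z_j}$, which is $\sim_Z$ by \eqref{eq-cover}. This proves the claim. In particular $D(V,\emptyset)={\sim}$ at level $d$, where $\emptyset$ is the empty map.

We turn the definition into a variable-free circuit. It has one gate for each entry of the Boolean matrix of each candidate and of each relation $D(Z,\sigma)$. A region has at most $n^{2w}$ maps $\sigma$ and at most $n^{12w}$ candidates, so there are polynomially many such gates.

An entry of a candidate is a constant or a disjunction of at most six entries from the previous level. The statement that a candidate is a stable equivalence relation with signature $\sigma$ is a fixed first-order condition on its matrix, $G$, $Z$, the order and $\sigma$. It can thus be tested in constant depth and polynomial size. One more layer of conjunctions and one of disjunctions yield $D(Z,\sigma)$.

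The whole circuit has polynomial size and depth $O(d+1)=O(\log n)$. Its gates have names of $O(\log n)$ bits, and by Lemma~\ref{lem-hier} its wires can be listed in logspace. The output gate is the entry of $D(V,\emptyset)$ for the two distinguished nodes.
\end{proof}

\subsection{Graphs of bounded out-degree}
Now let $G$ have out-degree at most $\Delta$. For $X\subseteq V$ let $\partial X$ be the set of nodes outside $X$ that are successors of nodes in $X$, and let $\overline X=X\cup\partial X$. Then $|\partial X|\le\Delta\cdot|\ex(X)|$. Hence $|\partial Z|\le c$ for all regions $Z$, where $c=2w\Delta$.

\begin{proof}[Proof of Theorem~\ref{thm-degree}(1)]
We describe an alternating procedure $\mathrm{Check}(i,H,u,v)$, where $H$ is a set of at most $c$ pairs of nodes. For $i=0$ it accepts if and only if $(u,v)\in F(\eq(H\cup\{(u,v)\}))$. For $i>0$ it does the following.
\begin{itemize}
\item Guess a set $H'$ of at most $6c+1$ pairs with $(u,v)\in H'$.
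\item Choose $(x,y)\in H'$ universally.
\item Guess $H''\subseteq\eq(H\cup H')$ with $|H''|\le c$ and run $\mathrm{Check}(i-1,H'',x,y)$.
\end{itemize}
The call $\mathrm{Check}(d,\emptyset,u,v)$ uses logarithmic space. It has $O(\log n)$ rounds with bounded universal branching, so its proof trees have polynomial size. By Theorem~\ref{thm-classes}(1) it suffices to show that it accepts if and only if $u\sim v$.

\emph{Soundness.} We show that if $\mathrm{Check}(i,H,u,v)$ accepts, then some relation $R$ with $(u,v)\in R$ satisfies $R\subseteq F(\eq(R\cup H))$. For $i=0$ take $R=\{(u,v)\}$. For $i>0$ let $R$ be the union of the relations that induction provides for the pairs in $H'$. Then $H'\subseteq R$, so each of the guessed sets $H''$ is contained in $\eq(R\cup H)$. Monotonicity of $F$ gives $R\subseteq F(\eq(R\cup H))$. For $H=\emptyset$ we obtain $\eq(R)\subseteq F(\eq(R))$, and hence $u\sim v$.

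\emph{Completeness.} Call $H\subseteq{\sim_{\overline Z}}$ a \emph{basis} of the region $Z$ if $|H|\le c$ and for every pair $p\in{\sim_{\overline Z}}$ there is a pair $p'\in{\sim_Z}$ with $p\in\eq(H\cup\{p'\})$.

Every region has a basis. Order $\overline Z$ so that the nodes of $Z$ come first. For $b\in\partial Z$ let $\tau(b)$ be the first node of $\overline Z$ that is bisimilar to $b$, and for $x\in Z$ let $\tau(x)=x$. Take $H=\{(b,\tau(b))\mid b\in\partial Z\}$. For $p=(x,y)\in{\sim_{\overline Z}}$, either $p'=(\tau(x),\tau(y))$ lies in $\sim_Z$, or $\tau(x)=\tau(y)$ and any $p'$ will do.

We show that $\mathrm{Check}(i,H,u,v)$ accepts whenever $H$ is a basis of a region $Z$ of level $i$ and $u\sim_Z v$. Let $i=0$. The case $u=v$ is trivial. Otherwise $Z=\{u,v\}$, so $\eq(H\cup\{(u,v)\})$ contains $\sim_{\overline Z}$. Since all successors of $u$ and $v$ lie in $\overline Z$, the procedure accepts.

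Let $i>0$ and choose bases $H_1,\dots,H_6$ of the subregions. As $\overline{Z_j}\subseteq\overline Z$, they are subsets of $\sim_{\overline Z}$. Guess
\[
H'=\{(u,v)\}\cup\{p'\mid p\in H_1\cup\dots\cup H_6\}\subseteq{\sim_Z}.
\]
Then $H_j\subseteq\eq(H\cup H')$ for all $j$. By \eqref{eq-cover}, each $(x,y)\in H'$ lies in some $\sim_{Z_j}$, and with $H''=H_j$ the procedure accepts by induction. Finally, $\emptyset$ is a basis of $V$.
\end{proof}

In a dag the information about the boundary need not be guessed. It can be computed, starting with the lowest nodes.

\begin{proof}[Proof of Theorem~\ref{thm-degree}(2)]
The \emph{height} $\hgt(v)$ is the length of a longest path starting in $v$. Bisimilar nodes have the same height. Moreover, $\hgt(v)+1$ is the largest size of a set of nodes that are reachable from $v$ and linearly ordered by reachability. So heights are computable in logspace by Theorem~\ref{thm-ejt}(2).

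Let $\rho(u,Y)$ be the least node of $Y$, in input order, that is bisimilar to $u$. If there is none, let $\rho(u,Y)=\infty$. For $X,Y\in\cP_i$, the \emph{context} $K(X,Y,h)$ records, for all $b,b'\in\partial X\cup\partial Y$ of height less than $h$, the values $\rho(b,X)$ and $\rho(b,Y)$ and whether $b\sim b'$. A context takes $O(\log n)$ bits.

We give a recursive procedure that receives $X,Y\in\cP_i$, a node $u\in X$ and the context $K=K(X,Y,\hgt(u))$, and returns $\rho(u,Y)$.

Let $i=0$, so that $X=\{u\}$ and $Y=\{v\}$. If $\hgt(u)\ne\hgt(v)$, return $\infty$. Otherwise all successors of $u$ and $v$ lie in $\partial X\cup\partial Y$ and have height less than $\hgt(u)$. Hence $K$ tells us whether $(u,v)\in F({\sim})={\sim}$.

Let $i>0$. Let $W_1,W_2$ be the halves of $X$ and $W_3,W_4$ those of $Y$, and put
\[
A=\{u\}\cup\{b\in\partial W_1\cup\dots\cup\partial W_4\mid\hgt(b)<\hgt(u)\}.
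\]
Every node of $A$ outside $X\cup Y$ lies in $\partial X\cup\partial Y$ and has height less than $\hgt(u)$, so it is recorded in $K$. We process the nodes $b\in A$ in order of non-decreasing height and compute $r(b)=(\rho(b,W_1),\dots,\rho(b,W_4))$.

Bisimilarity of two processed nodes $b,b'$ can be decided. If $r(b)$ or $r(b')$ has an entry other than $\infty$, then $b\sim b'$ is equivalent to $r(b)=r(b')$. Otherwise neither node lies in $X\cup Y$, and $K$ has the answer. Consequently all contexts $K(W_l,W_j,\hgt(b))$ are available when we come to process $b$.

To process $b$, put $b^*=b$ if $b\in X\cup Y$. Otherwise read $b^*=\min\{\rho(b,X),\rho(b,Y)\}$ from $K$. If $b^*=\infty$, all entries of $r(b)$ are $\infty$. If not, then $b^*\in W_l$ for some $l$, and we have $b^*\sim b$ and $\hgt(b^*)=\hgt(b)$. So $\rho(b,W_j)=\rho(b^*,W_j)$ is returned by the recursive call with arguments $W_l$, $W_j$, $b^*$ and $K(W_l,W_j,\hgt(b))$. When $A$ is exhausted, return $\min\{\rho(u,W_3),\rho(u,W_4)\}$.

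Each call stores $O(\log n)$ bits and makes at most $4|A|\le4(4w\Delta+1)$ recursive calls. The recursion depth is $O(\log n)$. So a deterministic logspace machine that keeps suspended calls on a stack runs the procedure in polynomial time. The contexts $K(V,V,h)$ are empty, and $u\sim v$ holds if and only if $\rho(u,V)=\rho(v,V)$. Theorem~\ref{thm-classes}(2) completes the proof.
\end{proof}

\subsection{Lower bounds}
The following result matches Theorem~\ref{thm-degree}(2).

\begin{thm}\label{thm-hard}
$\Bisim(\TW_8)$ is $\LogDCFL$-hard, even for dags of out-degree at most $2$ with two edge labels.
\end{thm}

We reduce from the evaluation of circuits over a large domain. A \emph{word circuit} over $[m]$ is a sequence of gates. Each gate is either a constant from $[m]$ or applies a function $f\colon[m]^2\to[m]$, given by its table, to two earlier gates, its \emph{arguments}. The arguments may coincide, which gives unary functions. The circuit \emph{accepts} if its output gate has value $1$. It is \emph{narrow} if it has a tree decomposition with at most three gates per bag in which every gate lies in one bag together with all its arguments.

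\begin{lem}\label{lem-word}
For every language in $\LogDCFL$ there is a logspace transducer that maps an input word to a narrow word circuit which accepts if and only if the word is in the language.
\end{lem}

\begin{proof}
Take a CROW-PRAM as in Theorem~\ref{thm-classes}(3). We use the recursive description of its computation from \cite{DR00,FLR96}. Regard all global cells, local cells, registers and program counters as \emph{locations}. Encode locations and their contents by elements of $[q]$, where $q$ is polynomial in $n$. Let $M_t(\ell)$ be the content of location $\ell$ after $t$ steps. The input is accepted if and only if $M_T(\ell_0)=1$, for a designated location $\ell_0$ and some $T\in O(\log n)$.

Only the owner of $\ell$ can change it. To find $M_{t+1}(\ell)$ it therefore suffices to read, at time $t$, the location $\ell$, the owner's program counter and the operands of its current instruction. This is a constant number $r$ of reads, where each address may depend on the earlier answers. So there are functions $g_1,\dots,g_{r+1}$ such that $M_{t+1}(\ell)=o$, where $s_0=\ell$ and
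\begin{equation}\label{eq-rec}
a_j=g_j(s_{j-1}),\quad v_j=M_t(a_j),\quad s_j=(s_{j-1},v_j)\quad(1\le j\le r),\qquad o=g_{r+1}(s_r).
\end{equation}
Given the input word, $M_0$ and the $g_j$ are computable in logspace. All values in \eqref{eq-rec} are tuples over $[q]$ of length at most $r+1$. We encode them in $[m]\supseteq[q]$ for a polynomially bounded $m$ and extend the functions arbitrarily.

We build circuits $C_t$ that compute $M_t$ from an entry gate to a result gate. The circuit $C_0$ consists of these two gates only. The circuit $C_{t+1}$ has a gate for each variable in \eqref{eq-rec}, with entry $s_0$ and result $o$. For each $j$ it contains a fresh copy of $C_t$ with entry $a_j$ and result $v_j$.

By induction, $C_t$ has a decomposition witnessing narrowness whose root bag contains the entry and the result. For $C_0$ one bag suffices. For $C_{t+1}$ take the path of bags $\{s_{j-1},s_j,o\}$, $1\le j\le r$, rooted at the first bag. Below the $j$-th bag attach $\{s_{j-1},s_j,v_j\}$, below that $\{s_{j-1},a_j,v_j\}$, and below that the decomposition of the $j$-th copy of $C_t$.

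The transducer outputs $C_T$, with the entry set to the constant $\ell_0$ and the result as output gate. A gate is named by a word over $[r]$ of length at most $T$, which identifies a copy, together with a variable name. Hence the gates, their arguments and their tables can be listed in logspace.
\end{proof}

Next we simulate gates by graphs with edge labels $a,b$. A \emph{term} is built from existing nodes by two operations.
\begin{itemize}
\item $\langle s,t\rangle$ is a new node with an $a$-edge to $s$ and a $b$-edge to $t$.
\item $\{s,t\}$ is a new node with $a$-edges to $s$ and to $t$.
\end{itemize}
Every occurrence of an operation gets its own node, so the new nodes of a term form a tree. Adding them does not affect bisimilarity of existing nodes, and two copies of one term are bisimilar. By enlarging the domain we may assume that $m\ge2$ is a power of two. We write $\langle t_1,\dots,t_m\rangle$ for the balanced nesting of pairs. Two such tuples are bisimilar if and only if they are bisimilar in every component.

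A \emph{test} is a pair $(p,q)$ of terms. It \emph{holds} if $p\sim q$. Following \cite{JKMT03,GGL18} we define
\begin{align*}
(p,q)\wedge(p',q')&=\bigl(\langle p,p'\rangle,\ \langle q,q'\rangle\bigr),\\
(p,q)\vee(p',q')&=\bigl(\{\langle p,p'\rangle,\langle q,q'\rangle\},\ \{\langle p,q'\rangle,\langle q,p'\rangle\}\bigr).
\end{align*}
The first test holds if and only if $p\sim q$ and $p'\sim q'$. The second holds if $p\sim q$ or $p'\sim q'$. Conversely, if it holds, then $\langle p,p'\rangle$ is bisimilar to $\langle p,q'\rangle$ or to $\langle q,p'\rangle$, so $p'\sim q'$ or $p\sim q$.

For $i\in[m]$ let $e_i(y,z)=\langle y,\dots,y,z,y,\dots,y\rangle$ be the $m$-tuple with $z$ in position $i$. A triple of nodes $(x,y,z)$ \emph{encodes} $i$ if
\[
y\not\sim z\quad\text{and}\quad x\sim e_i(y,z).
\]
In this case the test $(x,e_j(y,z))$ holds exactly for $j=i$. Thus the value can be read without knowing anything else about $y$ and $z$.

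\begin{lem}\label{lem-gate}
From the table of $f\colon[m]^2\to[m]$ one can compute in logspace terms $X,Y,Z$ over nodes $x,y,z,x',y',z'$ with the following property. If $(x,y,z)$ encodes $i$ and $(x',y',z')$ encodes $i'$, then $(X,Y,Z)$ encodes $f(i,i')$.
\end{lem}

\begin{proof}
For $l\in[m]$ let $(p_l,q_l)$ be a balanced disjunction of $m^2$ tests, one for each $(j,j')\in[m]^2$. If $f(j,j')\ne l$, the disjunct is
\[
(x,e_j(y,z))\wedge(x',e_{j'}(y',z')).
\]
If $f(j,j')=l$, it is the failing test $(y,z)$. Writing $l^*=f(i,i')$, we have $p_l\sim q_l$ if and only if $l\ne l^*$. Define
\begin{align*}
Y&=\langle p_1,\dots,p_m\rangle, & U_l&=\langle p_1,\dots,p_{l-1},q_l,p_{l+1},\dots,p_m\rangle,\\
Z&=\langle q_1,\dots,q_m\rangle, & X&=\langle U_1,\dots,U_m\rangle .
\end{align*}
Up to bisimilarity, $Y$ and $Z$ differ exactly in component $l^*$. Hence $Y\not\sim Z$, $U_{l^*}\sim Z$, and $U_l\sim Y$ for all $l\ne l^*$. This shows $X\sim e_{l^*}(Y,Z)$.

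The three terms have depth at most $7\log_2m+1$, so their positions are bit strings of length $O(\log m)$. To find the symbol at a position, follow the string from the root. On the way it suffices to remember the tuple indices, the current subformula of the disjunction, and which side of its test is being expanded. This needs logarithmic space.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-hard}]
Let $C$ be the narrow word circuit from Lemma~\ref{lem-word}. For each gate $g$ we create three nodes $x_g,y_g,z_g$, its \emph{ports}. If $g$ is the constant $i$, then $y_g$ has no successors, $z_g=\langle y_g,y_g\rangle$ and $x_g=e_i(y_g,z_g)$. Otherwise the ports are the roots of the terms of Lemma~\ref{lem-gate}, built over the ports of the arguments of $g$. By induction, the ports of each gate encode its value.

Finally, add the term $e_1(y_o,z_o)$ for the output gate $o$. Its root is bisimilar to $x_o$ if and only if $C$ accepts. The resulting graph is a dag of out-degree at most $2$ and is computable in logspace. Two copies of it form the instance.

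It remains to bound the tree-width. In the decomposition of $C$ replace each gate by its ports, which gives bags of size at most $9$. Consider one of the terms above. Its new nodes form a tree, and all their other outgoing edges lead to the at most six ports over which the term is built. Among the new nodes, only the root can have incoming edges from outside the term. Take a decomposition of the tree with bags of size at most $2$, and add these ports to every bag. Attach it, through a bag containing the root, to the bag of the gate in question and its arguments. Doing this for all terms yields a tree decomposition of width at most $8$.
\end{proof}

\subsection{An obstacle to stronger lower bounds}
One might try to close the gap between Theorems~\ref{thm-main} and~\ref{thm-hard} by proving $\AC^1$-hardness. The next result speaks against this.

\begin{thm}\label{thm-tisp}
For all $k$ and $\varepsilon>0$, $\Bisim(\TW_k)$ can be decided by a deterministic algorithm that runs simultaneously in polynomial time and space $O(n^\varepsilon)$.
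\end{thm}

Since $\varepsilon$ is arbitrary, the same bounds hold for every problem that reduces to $\Bisim(\TW_k)$. If the latter were $\NL$-hard, they would hold for directed reachability. To our knowledge, the best space bound for that problem in polynomial time is $N/2^{\Theta(\sqrt{\log N})}$ on graphs with $N$ nodes \cite{BBRS98}.

\begin{proof}
We use equivalence levels as in \cite{Jan14}, truncated at $h$. Let $\lambda_h(x,y)$ be the largest $g\le h$ with $x\sim_g y$. By transitivity, $\lambda_h(x,z)\ge\min\{\lambda_h(x,y),\lambda_h(y,z)\}$.

An \emph{$h$-profile} of a region $Z$ lists the values of $\lambda_h$ on all pairs of exits. If $Z$ has inner nodes, it also lists, for each exit $b$, an inner node $b^*$ that maximizes $\lambda_h(b,b^*)$, together with this value. For $h\le n$ this takes $O(\log n)$ bits. For every inner node $y$ we have
\begin{equation}\label{eq-ultra}
\lambda_h(b,y)=\min\{\lambda_h(b,b^*),\lambda_h(b^*,y)\}.
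\end{equation}
Indeed, ``$\ge$'' is transitivity. Conversely, $\lambda_h(b,y)\le\lambda_h(b,b^*)$ by maximality, and then $\lambda_h(b,y)\le\lambda_h(b^*,y)$ by transitivity. For $g\le h$, truncating the values of an $h$-profile at $g$ gives a $g$-profile.

We describe a procedure that receives a region $Z$, an $h$-profile $\pi$ of $Z$ and two nodes of $Z$, and returns their $\lambda_h$-value. It rests on the following observation. For $g<h$, any value of $\lambda_{g+1}$ on $Z\times Z$ can be computed in logspace from $\pi$ and queries to $\lambda_g$ on $Z\times Z$. For inner nodes $x,y$ the value is $g+1$ if $(x,y)\in F({\sim_g})$, a condition that only involves nodes of $Z$, and it is $\lambda_g(x,y)$ otherwise. The remaining values follow from the truncated profile and \eqref{eq-ultra}.

At level $0$ we have $|Z|\le2$, and we compute the tables of $\lambda_0,\dots,\lambda_h$ on $Z$ one after another. At a higher level, pass to subregions $\lceil(\varepsilon/2)\log_6n\rceil$ times, or until level $0$ is reached. This gives $O(n^{\varepsilon/2})$ regions, and by \eqref{eq-cover} any two nodes of $Z$ lie in one of them.

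For $g=0,\dots,h$ we compute $g$-profiles of all these regions. The $0$-profiles are trivial. Given the $g$-profiles, one recursive call answers any query to $\lambda_g$ on $Z\times Z$. For $g<h$ we can thus evaluate $\lambda_{g+1}$ on $Z\times Z$, find $(g+1)$-profiles by exhaustive search, and discard the old ones. Once the $h$-profiles are known, a last recursive call gives the answer.

Each call makes polynomially many recursive calls and stores $O(n^{\varepsilon/2}\log n)$ bits. Since $d\in O(\log n)$, the recursion depth is bounded by a constant depending on $k$ and $\varepsilon$. The profile of $V$ is empty, and $u\sim v$ if and only if $\lambda_n(u,v)=n$.
\end{proof}

\section{Bisimulation between trees and general graphs}

We now restrict only one of the two graphs, and show that the $\AC^1$ bound in Theorem~\ref{thm-ggl} is optimal.

\begin{thm}\label{thm-tree}
$\Bisim(\mathrm{Trees},\mathrm{Graphs})$ is $\AC^1$-complete. Hardness holds for an unlabelled tree and an unlabelled dag.
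\end{thm}

\begin{proof}
Only hardness remains to be shown. A \emph{layered NOR-circuit} has layers $L_0,\dots,L_d$. The gates of $L_0$ are constants, and each gate of $L_{i+1}$ is the NOR of a possibly empty set of gates from $L_i$. The output gate is in $L_d$.

Every language in $\AC^1$ reduces to evaluating such circuits with $d\in O(\log n)$. To see this, start from a monotone variable-free circuit of depth at most $D\in O(\log n)$, and regard its constants as empty conjunctions or disjunctions. Make copies $(g,t)$ of each gate $g$ for $0\le t\le D+1$. The copy $(g,0)$ is the constant $0$, and $(g,t+1)$ applies the operation of $g$ to the $t$-th copies of its inputs. Then $(g,D+1)$ has the value of $g$. Now replace each step by two NOR-layers, using
\[
\textstyle\bigvee_jx_j=\mathrm{NOR}(\mathrm{NOR}(x_1,\dots,x_r)),\qquad
\bigwedge_jx_j=\mathrm{NOR}(\mathrm{NOR}(x_1),\dots,\mathrm{NOR}(x_r)).
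\]

The \emph{ladder} $B_d$ (compare \cite{BGS92}) has nodes $t_i,f_i$ for $0\le i\le d$ and the edges
\[
f_0\to t_0,\qquad t_{i+1}\to f_i,\qquad f_{i+1}\to f_i,\qquad f_{i+1}\to t_i\qquad(0\le i<d).
\]
We have $t_i\not\sim f_i$ for all $i$. For $i=0$ only $f_0$ has a successor. If $t_i\not\sim f_i$, then $t_{i+1}$ cannot match the edge $f_{i+1}\to t_i$.

Let $G$ be the dag obtained from $B_d$ by adding the gates of the NOR-circuit as nodes. A constant $1$ in $L_0$ has no successor, and a constant $0$ has the successor $t_0$. A gate in $L_{i+1}$ has edges to its inputs and to $f_i$.

\medskip\noindent\emph{Claim.} A gate in $L_i$ is bisimilar to $t_i$ if its value is $1$, and to $f_i$ otherwise.
\medskip

This is clear for $i=0$. Let $g\in L_{i+1}$. If $g$ has value $1$, then all its inputs have value $0$. By induction its successors represent exactly the class of $f_i$, so $g\sim t_{i+1}$. If $g$ has value $0$, then some input has value $1$. Its successors then represent exactly the classes of $f_i$ and $t_i$, so $g\sim f_{i+1}$. This proves the claim.

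Let $T$ be the unfolding of $B_d$ from $t_d$, i.e., the tree of all paths starting in $t_d$. It has out-degree at most $2$ and depth at most $d+1$, so it can be constructed in logspace. Its root is bisimilar to $t_d$. Hence it is bisimilar to the output gate if and only if that gate has value $1$.
\end{proof}

The ladder has path-width at most $2$, as the bags $\{t_i,f_i,f_{i+1}\}$ and $\{f_i,f_{i+1},t_{i+1}\}$ show. If we omit the unfolding, the reduction works for monotone circuits of any depth, whose evaluation is $\P$-complete \cite{Gol77}. This is in essence the argument of \cite{BGS92}, and it shows that $\Bisim(\TW_2,\mathrm{Graphs})$ is $\P$-complete. So Theorem~\ref{thm-main} needs the width bound on both graphs, unless $\AC^1=\P$.

\section{Further applications}

Signatures also apply to equivalences that count. Let $G$ have coloured nodes and rational edge weights written in binary. For an equivalence relation $Q$ on $V$, let $F^\#(Q)$ relate two nodes if they have the same colour and, for every $Q$-class, the same total weight of edges into that class. The map $F^\#$ is monotone on equivalence relations. So there is a largest equivalence relation $\approx$ with ${\approx}\subseteq F^\#({\approx})$, and it is a fixed point.

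For Markov chains, $\approx$ is probabilistic bisimilarity. For undirected graphs with unit weights it is the partition produced by colour refinement, which is $\P$-hard to compute in general \cite{Gro99}.

\begin{thm}
For every $k$, the relation $\approx$ can be computed in $\TC^1$ on graphs of tree-width at most $k$.
\end{thm}

\begin{proof}
Extend equivalence relations on a region $Z$ to $V$ by singleton classes, and define stability with $F^\#$ in place of $F$. The restriction of $\approx$ to $Z$ is stable, because inner nodes send no weight outside $Z$. The rest of the proof of Lemma~\ref{lem-key} uses only that the operator is a monotone map on equivalence relations and that the target relation is its largest post-fixed point. So the lemma holds for $\approx$.

We can therefore use the circuit from the proof of Theorem~\ref{thm-main}. Its stability tests now compare sums of rational numbers. They can be implemented in constant depth with majority gates, since iterated addition and multiplication of integers are in uniform $\TC^0$ \cite{HAB02}.
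\end{proof}

\section{Conclusion}

Both complexity questions raised in the conclusion of \cite{GGL18} now have answers. Bisimilarity on graphs of bounded tree-width is in $\AC^1\subseteq\NC$, and bisimilarity between a tree and a dag is $\AC^1$-complete. For dags of tree-width at most $k$ and out-degree at most $\Delta$, the problem is $\LogDCFL$-complete whenever $k\ge8$ and $\Delta\ge2$.

With cycles or unbounded out-degree we have not determined the exact complexity for bounded tree-width. Theorem~\ref{thm-tisp} suggests that it is the upper bounds that should be improved. Our lower bound also leaves open whether logarithmic space suffices for bounded path-width, or for tree-width below $8$.

\end{document}
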